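\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\triv{\{1\}}
\def\ZZ{\mathbb Z}

\begin{document}

\title[Fixed Points and Composition Factors]{Fixed Points and the Jordan-H\"older Theorem for Automorphisms with Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Willis showed that a compact, totally disconnected group, $G$, with a topologically transitive automorphism, $\alpha$, of finite depth has a composition series, that the factors are shifts over finite simple groups, and that they are unique up to order. A short, self-contained proof of this theorem is given.

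The simple groups are identified as the composition factors of the finite group of fixed points of $\alpha$, so that their uniqueness is an instance of the classical Jordan-H\"older Theorem. Existence of the series and the form of its factors come from a one-step version of a reduction due to Kitchens. The Schreier Refinement Theorem for $(G,\alpha)$ is a consequence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An automorphism of a totally disconnected, locally compact group acts topologically transitively on a certain compact subgroup, its \emph{nub}. In \cite{Willis}, G.~A.~Willis expresses the nub as an inverse limit of topologically transitive pairs $(G,\alpha)$ that have \emph{finite depth} and proves a Jordan-H\"older Theorem for these: each such pair has a composition series, the factors are shifts $(S^{\ZZ},\sigma)$ with $S$ finite and simple, and any two composition series have the same factors up to order, see \cite[Theorem~6.20 and Proposition~6.9]{Willis}.\footnote{Results in \cite{Willis} are numbered as in the arXiv version.} The aim of this paper is to give a simpler proof of that theorem, which is Theorem~\ref{thm:JH} below.

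The proof starts from the observation that $S$ is the group of fixed points of $(S^{\ZZ},\sigma)$. Fixed points can be lifted through any topologically transitive kernel, as a few lines in Section~\ref{sec:JH} show. Passing to fixed points therefore turns every composition series for $(G,\alpha)$, with factors $S_1^{\ZZ},\dots,S_r^{\ZZ}$, into a composition series for one and the same finite group, with factors $S_1,\dots,S_r$. Two series for $(G,\alpha)$ never have to be compared with each other. That a series exists, and that its factors must be shifts, are both deduced in Section~\ref{sec:structure} from a single reduction step.

Earlier proofs obtain uniqueness by refining two series against each other. Since topological transitivity is lost on taking intersections, this is done in \cite{Willis} by introducing a `nub intersection' and an equivalence relation of `co-commensurability' and adapting the Zassenhaus Lemma to them. The rest of that proof uses the factorization $V=V_+V_-$ from the theory of tidy subgroups, density of the homoclinic group, multiplicativity of the depth, and an analysis of the kernels of maps defined on shifts. M.~Wibmer \cite{Wibmer} proves a decomposition theorem for expansive endomorphisms, by induction on the limit degree and Schreier refinement, and then transfers it to automorphisms. None of these tools is needed here. The only results assumed are the Jordan-H\"older Theorem for finite groups and the elementary facts about profinite groups listed in Section~\ref{sec:pairs}.

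Several ingredients are known, and are proved again so that the whole argument may be seen. Subsection~\ref{sec:shifts} is B.~Kitchens' theorem that group shifts have finite type, \cite{Kitchens}, with the counting proof that is also found in \cite[Section~2]{Wibmer}. Proposition~\ref{prop:reduction} merges the two constructions by which Kitchens splits a group shift into full shifts, see \cite{Kitchens} and \cite[Section~5]{Kitchens2}. The existence half of the theorem is thus in substance his, see also \cite[Proposition~10.2]{Schmidt}. The lifting of fixed points occurs in \cite[Propositions~7.1 and~7.2]{Willis}, where it is an application of the structure theory. It is proved here directly from the definition of transitivity, by means of the twisted conjugation familiar from Lang's theorem, \cite{Lang}, and the standard fact that $x$ and $\alpha(x)$ are twisted conjugates. What appears to be new is this direct proof and, chiefly, the use of fixed points to determine the composition factors.

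\section{Compact Pairs and Group Shifts}
\label{sec:pairs}

\subsection{Pairs and their series}
A \emph{pair} $(G,\alpha)$ consists of a profinite, that is, compact and totally disconnected, group $G$ and a continuous automorphism $\alpha$ of $G$. Recall that the open, normal subgroups of a profinite group form a base of identity neighbourhoods, and that closed subgroups and quotients by closed, normal subgroups are again profinite. A subgroup $H$ is \emph{$\alpha$-stable} if $\alpha(H)=H$. Automorphisms induced on stable subgroups and their quotients will also be written $\alpha$.

A \emph{morphism} of pairs is a continuous homomorphism that intertwines the automorphisms. By compactness, a bijective morphism is an isomorphism. Two pairs are \emph{conjugate} if some homeomorphism, which need not be a homomorphism, intertwines the automorphisms. The following terms are those of \cite{Willis}.

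\begin{definition}
\label{defn:pairs}
The pair $(G,\alpha)$:
\begin{enumerate}
\item has \emph{finite depth} (or is \emph{expansive}) if $\bigcap_{n\in\ZZ}\alpha^n(V)=\triv$ for some open subgroup $V$;
\item is \emph{topologically transitive} if some orbit $\{\alpha^n(x)\mid n\in\ZZ\}$ is dense; and
\item is \emph{irreducible} if $G$ is infinite and its only infinite, closed, normal, $\alpha$-stable subgroup is $G$ itself.
\end{enumerate}
\end{definition}

\begin{definition}
\label{defn:series}
A \emph{subnormal series} for $(G,\alpha)$ is a chain
\begin{equation}
\label{eq:series}
\triv=G_0\triangleleft G_1\triangleleft\cdots\triangleleft G_r=G
\end{equation}
of closed, $\alpha$-stable, topologically transitive subgroups. Its \emph{factors} are the pairs $(G_j/G_{j-1},\alpha)$, and it is a \emph{composition series} if they are all irreducible. A \emph{refinement} of (\ref{eq:series}) is a subnormal series that has every $G_j$ among its terms. Two series are \emph{equivalent} if they have the same length and, after a permutation, isomorphic factors.
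\end{definition}

The factors are automatically topologically transitive. Equivalence in \cite{Willis} asks only that corresponding factors be quotients of a common pair by finite subgroups, and so is implied by equivalence in the present sense.

It is convenient in inductions to work with a formally weaker property than transitivity. Adapting a term from \cite{Wibmer}, call $G$ \emph{$\alpha$-connected} if it has no proper, open, $\alpha$-stable subgroup. This property passes to quotients, and a finite group that has it is trivial. A topologically transitive group is $\alpha$-connected, because an open, stable subgroup is closed and meets, hence contains, a dense orbit.

\subsection{Group shifts}
\label{sec:shifts}
The \emph{shift} over the finite group $A$ is the pair $(A^{\ZZ},\sigma)$, where $\sigma(x)(n)=x(n+1)$. A sequence in which every finite word occurs has dense orbit, and so every pair conjugate to a shift is topologically transitive.

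A \emph{group shift} is a closed, $\sigma$-stable subgroup $X\leq A^{\ZZ}$. It has finite depth, as the subgroup $\{x\in X\mid x(0)=1\}$ shows. For $n\geq0$, let $X[n]\leq A^n$ be the group of words of length $n$ that occur in elements of $X$. These groups determine $X$ because $X$ is closed and stable. Put
$$
F_n(X)=\left\{x(n)\mid x\in X\text{ and }x(k)=1\text{ for }0\leq k<n\right\}.
$$
The subgroups $F_n(X)\leq A$ decrease with $n$ because $X$ is stable. Deleting the last letter maps $X[n+1]$ onto $X[n]$ with kernel isomorphic to $F_n(X)$, whence
\begin{equation}
\label{eq:count}
|X[n]|=|F_0(X)|\,|F_1(X)|\cdots|F_{n-1}(X)|.
\end{equation}

\begin{lemma}
\label{lem:words}
Let $X\leq A^{\ZZ}$ be a group shift.
\begin{enumerate}
\item If $F_n(X)=\triv$ for some $n$, then $X$ is finite. \label{words:finite}
\item If $F_n(X)=A$ for every $n$, then $X=A^{\ZZ}$. \label{words:full}
\item There is $m\geq1$ such that $X$ consists of the sequences all of whose words of length $m+1$ belong to $X[m+1]$. \label{words:type}
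\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{words:finite}) The orders $|X[n]|$ are bounded, by (\ref{eq:count}), and any finite set of sequences is separated by restriction to some finite interval.

(\ref{words:full}) In this case (\ref{eq:count}) gives $X[n]=A^n$ for every $n$.

(\ref{words:type}) Choose $m\geq1$ with $F_n(X)=F_m(X)$ for all $n\geq m$. The sequences described form a group shift $Y\geq X$ with $Y[m+1]=X[m+1]$. Hence $F_n(Y)=F_n(X)$ for $n\leq m$, while for $n>m$
$$
F_n(X)\leq F_n(Y)\leq F_m(Y)=F_m(X)=F_n(X).
$$
Then $Y[n]=X[n]$ for all $n$, by (\ref{eq:count}), and so $Y=X$.
\end{proof}

Each subgroup $E\leq A\times A$ defines a group shift
$$
X_E=\left\{x\in A^{\ZZ}\mid (x(n),x(n+1))\in E\text{ for all }n\in\ZZ\right\}.
$$

\begin{corollary}
\label{cor:Markov}
Every pair $(G,\alpha)$ with finite depth is isomorphic to $(X_E,\sigma)$ for some finite group $A$ and $E\leq A\times A$.
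\end{corollary}
\begin{proof}
The subgroup $V$ in Definition~\ref{defn:pairs} may be shrunk so as to be normal. Then $g\mapsto(\alpha^n(g)V)_{n\in\ZZ}$ is an isomorphism onto a group shift $X\leq(G/V)^{\ZZ}$. With $m$ as in Lemma~\ref{lem:words}(\ref{words:type}), put $A=X[m]$ and
$$
E=\left\{(w_0\dots w_{m-1},\,w_1\dots w_m)\mid w_0\dots w_m\in X[m+1]\right\}.
$$
Sending each $x\in X$ to the sequence of its words $x(n)\dots x(n+m-1)$, $n\in\ZZ$, is an isomorphism $X\to X_E$.
\end{proof}

\section{The Structure of Pairs with Finite Depth}
\label{sec:structure}

\subsection{Reducing the alphabet}
When $(G,\alpha)$ has finite depth, let $a(G)$ denote the least possible order of the group $A$ in Corollary~\ref{cor:Markov}. This number can be lowered by factoring out a shift.

\begin{proposition}
\label{prop:reduction}
Let $(G,\alpha)$ be infinite and have finite depth. Then there are a pair $(\bar G,\bar\alpha)$ with finite depth and a morphism $\pi:G\to\bar G$ such that:
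\begin{enumerate}
\item $a(\bar G)<a(G)$; \label{red:smaller}
\item there is a continuous map $s:\bar G\to G$ with $\pi\circ s=\mathrm{id}$ and $s\circ\bar\alpha=\alpha\circ s$; and \label{red:section}
\item $(\ker\pi,\alpha)\cong(H^{\ZZ},\sigma)$ for some non-trivial finite group $H$. \label{red:kernel}
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $G=X_E$, where $E\leq A\times A$ and $|A|=a(G)$. Every letter in $A$ occurs in $X_E$, since otherwise $A$ could be replaced by $X_E[1]$. The second projection $E\to A$ is therefore surjective, and the image of $E\cap(\triv\times A)$, namely
$$
F=\left\{b\in A\mid(1,b)\in E\right\},
$$
is normal in $A$. Since $F\geq F_1(X_E)$, Lemma~\ref{lem:words}(\ref{words:finite}) shows that $F\neq\triv$. Let $\bar E$ be the image of $E$ in $A/F\times A/F$, put $(\bar G,\bar\alpha)=(X_{\bar E},\sigma)$, and let $\pi$ reduce each coordinate modulo $F$. Then (\ref{red:smaller}) holds. Since $E$ contains $\triv\times F$,
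\begin{equation}
\label{eq:coset}
(b,b')\in E\quad\text{if and only if}\quad\{b\}\times b'F\subseteq E.
\end{equation}

(\ref{red:section}) For each pair of cosets $(c,d)\in\bar E$ there is, by (\ref{eq:coset}), an element $t(c,d)\in c$ with $\{t(c,d)\}\times d\subseteq E$. Fix these elements and define
$$
s(y)(n)=t(y(n),y(n+1)),\qquad(y\in X_{\bar E}).
$$
Then $s(y)\in X_E$ because $s(y)(n+1)$ lies in the coset $y(n+1)$. The map $s$ is continuous, commutes with $\sigma$, and satisfies $\pi(s(y))=y$.

(\ref{red:kernel}) By (\ref{eq:coset}) again, a sequence $x\in F^{\ZZ}$ belongs to $X_E$ if and only if $(x(n),1)\in E$ for all $n$. Hence $\ker\pi=H^{\ZZ}$ with $H=\{b\in F\mid(b,1)\in E\}$. Were $H$ trivial, $\pi$ would be an isomorphism, contrary to (\ref{red:smaller}).
\end{proof}

\subsection{Irreducible pairs and composition series}
The kernel just found is exactly a shift, rather than a quotient of one, and this makes the next two proofs short.

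\begin{proposition}
\label{prop:irreducible}
The irreducible pairs are, up to isomorphism, the shifts over finite simple groups.
\end{proposition}
\begin{proof}
Let $S$ be finite and simple and $X\triangleleft S^{\ZZ}$ be closed and $\sigma$-stable. Conjugation by constant sequences shows that each $F_n(X)$ is normal in $S$, and so equals $\triv$ or $S$. By Lemma~\ref{lem:words}, $X$ is finite or is all of $S^{\ZZ}$.

Conversely, let $(G,\alpha)$ be irreducible and choose a proper, open, normal subgroup $U$. Then $K=\bigcap_{n\in\ZZ}\alpha^n(U)$ is finite, and so there is an open subgroup $V\leq U$ with $V\cap K=\triv$. Since $\bigcap_{n\in\ZZ}\alpha^n(V)\leq V\cap K$, the pair has finite depth. The kernel in Proposition~\ref{prop:reduction} is infinite and therefore equals $G$. Thus $G\cong H^{\ZZ}$, and $H$ is simple because each non-trivial $M\triangleleft H$ yields the infinite, closed, normal, stable subgroup $M^{\ZZ}$.
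\end{proof}

\begin{proposition}
\label{prop:existence}
Let $(G,\alpha)$ be $\alpha$-connected and have finite depth. Then it has a composition series in which every term is conjugate to a shift. In particular, $(G,\alpha)$ is topologically transitive.
\end{proposition}
\begin{proof}
The proof is by induction on $a(G)$. If $G$ is finite, then it is trivial and the series of length $0$ serves. Otherwise apply Proposition~\ref{prop:reduction} and identify $\ker\pi$ with $H^{\ZZ}$. The quotient $\bar G$ is $\bar\alpha$-connected and so has a series $(\bar G_j)_{j=0}^l$ of the required kind. Let $(H_i)_{i=0}^k$ be a composition series for the finite group $H$. The chain of closed, stable subgroups
$$
\triv=H_0^{\ZZ}\triangleleft\cdots\triangleleft H_k^{\ZZ}=\pi^{-1}(\bar G_0)\triangleleft\cdots\triangleleft\pi^{-1}(\bar G_l)=G
$$
has factors $(H_i/H_{i-1})^{\ZZ}$ and $\bar G_j/\bar G_{j-1}$, which are irreducible by Proposition~\ref{prop:irreducible} and the induction hypothesis. Finally, $(h,y)\mapsto hs(y)$ is a conjugacy from $H^{\ZZ}\times\bar G_j$ to $\pi^{-1}(\bar G_j)$, and a product of two shifts is a shift. Every term is thus conjugate to a shift and hence is topologically transitive.
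\end{proof}

\section{Fixed Points and the Jordan-H\"older Theorem}
\label{sec:JH}

\subsection{Lifting fixed points}
For any pair $(G,\alpha)$, denote the group of fixed points by
$$
G^\alpha=\left\{x\in G\mid\alpha(x)=x\right\}.
$$
The fixed points of a shift are the constant sequences, so that $(A^{\ZZ})^\sigma\cong A$.

\begin{lemma}
\label{lem:lift}
Let $(G,\alpha)$ be a pair and $N\triangleleft G$ be closed, $\alpha$-stable and topologically transitive. Then the quotient map induces an isomorphism
$$
G^\alpha/N^\alpha\cong(G/N)^\alpha.
$$
\end{lemma}
\begin{proof}
Let $N$ act on itself on the right by $x\cdot h=h^{-1}x\alpha(h)$. The orbits of this action are compact. Since $x\cdot x=\alpha(x)$ for every $x$, each of them is a union of $\alpha$-orbits. One of them is therefore dense as well as closed, and so equals $N$. Hence
$$
N=1\cdot N=\left\{h^{-1}\alpha(h)\mid h\in N\right\}.
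$$

Suppose now that the coset $gN$ is fixed by $\alpha$. Then $g^{-1}\alpha(g)$ belongs to $N$ and so equals $h^{-1}\alpha(h)$ for some $h\in N$. It follows that $gh^{-1}$ is a fixed point in $gN$. The homomorphism $G^\alpha\to(G/N)^\alpha$ is thus surjective, and its kernel is $N^\alpha$.
\end{proof}

\subsection{Uniqueness of the factors and refinement of series}
The main theorem may now be proved, together with a description of the factors that does not refer to any series for $(G,\alpha)$.

\begin{theorem}
\label{thm:JH}
Every topologically transitive pair $(G,\alpha)$ with finite depth has a composition series, and any two of its composition series are equivalent. More precisely, $G^\alpha$ is finite and the factors of every composition series are, up to order and isomorphism,
$$
(S_1^{\ZZ},\sigma),\ \dots,\ (S_r^{\ZZ},\sigma),
$$
where $S_1,\dots,S_r$ are the composition factors of $G^\alpha$, listed with multiplicity.
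\end{theorem}
\begin{proof}
A composition series exists by Proposition~\ref{prop:existence}. Let $(G_j)_{j=0}^r$ be any one. By Proposition~\ref{prop:irreducible}, $(G_j/G_{j-1},\alpha)\cong(S_j^{\ZZ},\sigma)$ with $S_j$ finite and simple. Since $G_{j-1}$ is topologically transitive, Lemma~\ref{lem:lift} gives
$$
G_j^\alpha/G_{j-1}^\alpha\cong(G_j/G_{j-1})^\alpha\cong S_j.
$$
Hence $G^\alpha$ is finite and
$$
\triv=G_0^\alpha\triangleleft G_1^\alpha\triangleleft\cdots\triangleleft G_r^\alpha=G^\alpha
$$
is a composition series with factors $S_1,\dots,S_r$. By the Jordan-H\"older Theorem for finite groups, $G^\alpha$ determines $r$ and, up to order and isomorphism, the groups $S_j$.
\end{proof}

The refinement theorem, \cite[Theorem~6.19]{Willis}, played no part in this argument and may be recovered from it.

\begin{theorem}
\label{thm:Schreier}
Let $(G,\alpha)$ be topologically transitive and have finite depth. Then every subnormal series for $(G,\alpha)$ can be refined to a composition series. Consequently, any two subnormal series have equivalent refinements.
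\end{theorem}
\begin{proof}
Regard $G$ as a group shift, by Corollary~\ref{cor:Markov}, discard repeated terms of the series, and let $N\triangleleft L$ be consecutive terms. Choose $m$ for $N$ as in Lemma~\ref{lem:words}(\ref{words:type}). Then
$$
U=\left\{x\in L\mid x(0)\dots x(m)\in N[m+1]\right\}
$$
is an open subgroup of $L$ with $\bigcap_{n\in\ZZ}\alpha^n(U)=N$. Hence the topologically transitive pair $(L/N,\alpha)$ has finite depth, and so has a composition series.

It remains to see that the preimage, $M\leq L$, of any term of this series is topologically transitive. An open, $\alpha$-stable subgroup of $M$ contains $N$ because $N$ is $\alpha$-connected, and then equals $M$ because $M/N$ is $\alpha$-connected. Thus $M$ is an $\alpha$-connected group shift and Proposition~\ref{prop:existence} applies. Inserting all these preimages produces a composition series, and the last claim follows from Theorem~\ref{thm:JH}.
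\end{proof}

\begin{remark}
{\it (a)\/} Transitivity of $N$ cannot be omitted from Lemma~\ref{lem:lift}. Let $C_n$ denote the cyclic group of order $n$, and let $N$ be the group of constant sequences in $C_2^{\ZZ}$. The two alternating sequences form a coset of $N$ that is fixed by $\sigma$ but contains no fixed point.\\
{\it (b)\/} Kitchens' conjugacy with a shift, \cite{Kitchens}, already shows that the entropy of $\alpha$ is $\log|G^\alpha|$. That number does not determine the composition factors: the shifts over $C_{60}$ and over the alternating group of degree $5$ are conjugate, yet their composition series have lengths $4$ and $1$. Theorem~\ref{thm:JH} shows that the group structure of $G^\alpha$ supplies the missing information.
\end{remark}

\end{document}
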